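\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Skew}{\operatorname{Skew-Sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Closing the Gap for PPT Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V\subset W\otimes W$ be invariant under the flip operator $F$ and generated by tensors with tensor rank 1, over a field of characteristic different from 2. Let $r$ be the dimension of the smallest possible $W$, and let $s$ and $a$ be the dimensions of the symmetric and skew-symmetric parts of $V$. Cariello proved that $s\geq\max\{\frac{2a}{r},\frac r2\}$. We find all the triples $(r,s,a)$ that occur. For $s\geq r$ there are only the trivial restrictions, and for $s<r$ the exact conditions are $r\leq 2s$ and $r-s\leq a\leq s+\binom{2s-r+1}{2}$.

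For a state $\rho\in M_k\otimes M_k$, the corresponding numbers are the marginal rank of $\rho+F\rho F$ and the ranks of $(Id\pm F)\rho(Id\pm F)$. We prove that the same conditions hold for every state that is positive under partial transposition (PPT), and even for every 1-undistillable state. Hence the gap in which Cariello proposed to look for PPT entanglement is empty.

Finally, we show that the PPT states with given $r$ and $s$ are all separable if and only if $r\leq2$ or $r=2s$.
\end{abstract}

\section*{Introduction}

Fix a finite dimensional vector space $W$ over a field of characteristic different from 2. A subspace $V$ of $W\otimes W$ that is invariant under the flip operator $F$ is the direct sum of its symmetric part $\Sym(V)$ and its skew-symmetric part $\Skew(V)$. Suppose that $V\neq\{0\}$ is generated by tensors with tensor rank 1 and that $W$ is as small as possible. Write $r=\dim(W)$, $s=\dim(\Sym(V))$ and $a=\dim(\Skew(V))$. The main theorem of Cariello's paper \cite{gap} is the inequality
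\begin{equation}\label{old}
s\geq\max\left\{\frac{2a}{r},\frac r2\right\}.\tag{$*$}
\end{equation}
He also showed that $2a=rs$ can happen, but only when $s=r-1$. This leaves the following question.
\begin{quote}
Which triples $(r,s,a)$ actually occur?
\end{quote}

The motivation comes from Quantum Information Theory. To a positive semidefinite Hermitian matrix $\rho\in M_k\otimes M_k$ we attach the marginal rank $r$ of $\rho+F\rho F$ and the numbers
\[
s=\rank\,(Id+F)\rho(Id+F),\qquad a=\rank\,(Id-F)\rho(Id-F).
\]
By the range criterion \cite{pawel}, separable matrices satisfy \eqref{old}. Separable matrices are also positive under partial transposition (PPT) \cite{peres}, and it was left open in \cite{gap} whether every PPT matrix satisfies \eqref{old}. This was proved there for $r\leq3$, for $s=1$, and when $\rho+F\rho F$ is symmetric with positive coefficients. The remaining range $1<s<\frac{2a}{r}$ was proposed as a gap in which PPT entanglement might be found. The only later refinement that we know of is the observation, in \cite{schmidt}, that \eqref{old} gives $a\leq s^2$ for separable matrices.

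Here we settle both problems. When $s\geq r$, every triple with $s\leq\binom{r+1}{2}$ and $a\leq\binom r2$ occurs. When $s<r$, a triple occurs if and only if
\begin{equation}\label{new}
r\leq 2s\qquad\text{and}\qquad r-s\ \leq\ a\ \leq\ s+\binom{2s-r+1}{2}\tag{$**$}
\end{equation}
(theorems \ref{main} and \ref{examples}). This implies \eqref{old}, and it replaces $a\leq s^2$ by the optimal bound $a\leq\binom{s+1}{2}$ (corollary \ref{consequences}). The gain can be much larger. For $r=2s-1>1$, inequality \eqref{old} allows $a$ to be about $s^2$, whereas the true maximum is $s+1$.

We then prove that PPT matrices produce exactly the same triples as separable matrices (theorem \ref{PPT}). So the gap is empty in every dimension. In fact, a matrix with $s<r$ that violates \eqref{new} is 1-distillable. The range criterion is of no use here, because the range of a PPT matrix need not contain any tensor with tensor rank 1. We work instead with the tensors of rank 1 in the kernel.

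Cariello also proved that PPT matrices with $s=1$ are separable \cite[Theorem 3.5]{gap}. We obtain the optimal form of this result. The values of $r$ and $s$ force a PPT matrix to be separable exactly when $r\leq 2$ or $r=2s$. In all other cases there are entangled PPT matrices with the largest possible $a$ (theorem \ref{boundary}).

Some parts of \eqref{new} have precedents. For matrices, the lower bound $a\geq r-s$ also follows from the rank inequality of \cite{smolin}. There is also a parallel in Riemannian geometry. Let $\alpha$ be the second fundamental form of a Euclidean submanifold at a point, and let $\alpha_{ij}=\alpha(e_i,e_j)$. The real matrix with entries
\[
\rho_{ij,lm}=\langle\alpha_{ij},\alpha_{lm}\rangle+\langle\alpha_{im},\alpha_{jl}\rangle-\langle\alpha_{il},\alpha_{jm}\rangle
\]
equals its partial transpose. By the Gauss equation, it is positive semidefinite exactly when the curvature operator is nonpositive. For these special PPT matrices, $r\leq2s$ follows from a theorem of Florit \cite{florit}, and $a\leq\binom{s+1}{2}$ is a theorem of Brock and Steinke \cite{brock}. Florit's argument uses a large subspace on which $\alpha$ vanishes. Our proofs use two such subspaces with zero intersection, and the second one gives the exact bound.

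In Section 1 we determine the triples of subspaces, and in Section 2 those of separable matrices. Section 3 treats PPT and 1-undistillable matrices. In Section 4 we decide when $r$ and $s$ force separability. Results of \cite{gap} are numbered as in its arXiv version.

\section{Main Results}

Throughout this section, vector spaces are finite dimensional over a field $\mathbb K$ of characteristic different from 2.

\begin{definition}\label{deftype} Let $W$ be a vector space.
\begin{enumerate}
\item The flip operator is the linear map $F$ on $W\otimes W$ with $F(u\otimes v)=v\otimes u$. For a subspace $V$ of $W\otimes W$, put $\Sym(V)=\{t\in V|\ Ft=t\}$ and $\Skew(V)=\{t\in V|\ Ft=-t\}$.
\item Let $V\neq\{0\}$ and $F(V)\subset V$, and let $W_0$ be the smallest subspace of $W$ with $V\subset W_0\otimes W_0$. The type of $V$ is $(\dim(W_0),\dim(\Sym(V)),\dim(\Skew(V)))$.
\item If $b$ is a bilinear map and $X,Y$ are subspaces, $b(X,Y)$ denotes the span of the vectors $b(x,y)$ with $x\in X$ and $y\in Y$.
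\end{enumerate}
\end{definition}

\begin{definition}\label{admissible} A triple of integers $(r,s,a)$ with $r\geq1$ is admissible if one of the following holds:
\begin{itemize}
\item[(i)] $s<r\leq2s$ and $r-s\leq a\leq s+\binom{2s-r+1}{2}$;
\item[(ii)] $r\leq s\leq\binom{r+1}{2}$ and $0\leq a\leq\binom r2$.
\end{itemize}
\end{definition}

We show that the admissible triples are precisely the types of the flip invariant subspaces generated by tensors with tensor rank 1. The dimension count is isolated in a lemma, which will be used again in Section 3.

\begin{lemma}\label{count} Let $\omega$ be a skew-symmetric bilinear map from $H\times H$ to a vector space. Let $r=\dim(H)$, $a=\dim\omega(H,H)$, and let $s$ be an integer with $d=r-s\geq1$. Suppose that $H$ has subspaces $L,L'$ such that
\begin{enumerate}
\item $L\cap L'=\{0\}$, $\dim(L)\geq d$ and $\dim(L')\geq d$;
\item $\dim\omega(L,H)\leq s$ and $\dim\omega(L',H)\leq s$;
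\item $\dim\omega(L,L')\geq d$.
\end{enumerate}
Then $(r,s,a)$ is admissible.
\end{lemma}
\begin{proof}
Let $m=2s-r=r-2d=s-d$. By (1) we have $m\geq0$, and by (3) we have $a\geq d$. Write $H=L\oplus L'\oplus M$, so that $\dim(M)\leq m$ and
\[
\omega(H,H)=\omega(L,H)+\omega(L',H)+\omega(M,M).
\]
The first two summands both contain $\omega(L,L')$, and the third has dimension at most $\binom m2$. Hence $a\leq 2s-d+\binom m2=s+m+\binom m2=s+\binom{m+1}{2}$.
\end{proof}

\begin{theorem}\label{main} Let $V$ be a nonzero subspace of $W\otimes W$ with $F(V)\subset V$. If $V$ is generated by tensors with tensor rank 1, then its type $(r,s,a)$ is admissible.
\end{theorem}
\begin{proof}
We may assume that $W=W_0$. If $s\geq r$, condition (ii) holds trivially. So let $d=r-s\geq1$.

Choose $u_i\otimes v_i\in V$, $1\leq i\leq s$, such that the tensors $u_i\otimes v_i+v_i\otimes u_i$ form a basis of $\Sym(V)$. Put $U=\spn\{u_1,\ldots,u_s\}$ and $U'=\spn\{v_1,\ldots,v_s\}$. We are free to interchange $u_i$ and $v_i$ for any $i$, and we do this so that $\dim(U)$ is as small as possible. Let $H$ be the dual of $W$, and let $L,L'\subset H$ be the annihilators of $U,U'$. For $f,g\in H$, define linear functionals on $V$ by
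\[
q(f,g)=(f\otimes g+g\otimes f)|_V,\qquad \omega(f,g)=(f\otimes g-g\otimes f)|_V .
\]
Then $q(H,H)$ consists of the functionals that vanish on $\Skew(V)$, and $\omega(H,H)$ of those that vanish on $\Sym(V)$. So their dimensions are $s$ and $a$. We verify the three hypotheses of lemma \ref{count}.

\medskip\noindent\textit{Proof of $(1)$.} Clearly $\dim(L),\dim(L')\geq d$. Let $f\in L\cap L'$ and $0\neq u\otimes v\in V$. Since $u\otimes v+v\otimes u\in(U+U')\otimes(U+U')$, we have $f(u)v+f(v)u=0$. Applying $f$ gives $f(u)f(v)=0$, and then $f(u)=f(v)=0$, because $u,v\neq0$. Such vectors $u,v$ span $W$, so $f=0$. Thus $L\cap L'=\{0\}$ and $U+U'=W$.

\medskip\noindent\textit{Proof of $(2)$.} Let $t=u\otimes v\in V$. For $f\in L$, the functional $f\otimes f$ vanishes on $\Sym(V)$, so $f(u)f(v)=0$. A vector space is not the union of two proper subspaces, so $L$ annihilates $u$ or $L$ annihilates $v$. Hence there is a sign $\epsilon_t=\pm1$ such that
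\[
\omega(f,g)(t)=\epsilon_t\,q(f,g)(t)\qquad\text{for all }f\in L,\ g\in H.
\]
These tensors $t$ generate $V$. Therefore the functionals $\omega(f,g)$ and $q(f,g)$, with $f\in L$ and $g\in H$, satisfy the same linear relations. It follows that
\begin{equation}\label{same}
\dim\omega(L,Y)=\dim q(L,Y)\leq s\qquad\text{for every subspace }Y\subset H.
\end{equation}
The same argument applies to $L'$.

\medskip\noindent\textit{Proof of $(3)$.} Let $I=\{i|\ v_i\notin U\}$. Interchanging $u_i$ and $v_i$ for all $i\notin I$ replaces $U$ by the span of $\{u_i|\ i\in I\}\cup\{v_i|\ i\notin I\}$. This span is contained in $U$, so it equals $U$ by minimality. Thus $W=U+U'=\spn\{u_i|\ i\in I\}+U'$.

Choose $J\subset I$ such that the $u_j$, $j\in J$, form a basis of $W$ modulo $U'$. Then $|J|\geq d$. For each $j\in J$, take $g_j\in L'$ with $g_j(u_i)=\delta_{ij}$ for $i\in J$, and take $f_j\in L$ with $f_j(v_j)=1$. For $i,j\in J$,
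\[
q(f_j,g_j)(u_i\otimes v_i)=g_j(u_i)f_j(v_i)=\delta_{ij}.
\]
So $\dim q(L,L')\geq d$, and (3) follows from \eqref{same}.
\end{proof}

\begin{theorem}\label{examples} Let $(r,s,a)$ be admissible. Then $\mathbb K^r\otimes\mathbb K^r$ has a flip invariant subspace of type $(r,s,a)$ that is generated by tensors with tensor rank 1.
\end{theorem}
\begin{proof}
Let $e_1,\ldots,e_r$ be the canonical basis. For $i\neq j$, put
\[
p_{ij}=(e_i-e_j)\otimes(e_i+e_j)=(e_i\otimes e_i-e_j\otimes e_j)+(e_i\otimes e_j-e_j\otimes e_i).
\]
Given a graph $G$ on $\{1,\ldots,r\}$, let $V(G)$ be generated by $p_{ij}$ and $Fp_{ij}=-p_{ji}$ for the edges $\{i,j\}$, together with $e_i\otimes e_i$ for the isolated vertices $i$. The factors of these tensors span $\mathbb K^r$. Each edge adds one dimension to the skew-symmetric part. A connected component with $n\geq2$ vertices adds $n-1$ dimensions to the symmetric part, and an isolated vertex adds one. So $V(G)$ has type $(r,r-c,b)$, where $b$ is the number of edges and $c$ is the number of components that contain an edge.

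In case (i), let $d=r-s$ and $m=2s-r$. Then $r=(m+2)+2(d-1)$, and the bounds on $a$ say that $1\leq a-d+1\leq\binom{m+2}{2}$. On the first $m+2$ vertices, take as edges the first $a-d+1$ pairs in lexicographic order. They lie in a single component. On the other vertices, take $d-1$ disjoint edges. Then $V(G)$ has type $(r,s,a)$.

In case (ii), take any $G$ with $a$ edges. Add to $V(G)$ all the tensors $e_i\otimes e_i$, and $s-r$ of the tensors $(e_i+e_j)\otimes(e_i+e_j)$ with $i<j$.
\end{proof}

For the complete graph, $V(G)$ is the range of the second matrix in \cite[Remark 4.5]{gap}. The next corollary shows that theorem \ref{main} contains \cite[Theorem 1.7]{gap}, including its equality cases.

\begin{corollary}\label{consequences} Every admissible triple satisfies
\[
r\leq2s,\qquad a\leq\binom{s+1}{2},\qquad a\leq\frac{rs}{2}.
\]
If $r=2s$ then $a=s$. If $2a=rs$ then $s=r-1$ and $a=\binom r2$.
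\end{corollary}
\begin{proof}
In case (i) we have $2s-r+1\leq s$, so $a\leq s+\binom s2=\binom{s+1}{2}\leq\frac{rs}{2}$. The last inequality is strict unless $r=s+1$. For $r=2s$, both bounds on $a$ in (i) equal $s$. In case (ii) we have $r<2s$, and $\binom r2$ is smaller than both $\binom{s+1}2$ and $\frac{rs}2$.
\end{proof}

\section{Applications to Quantum Information Theory}

We now translate Section 1 into a statement about separable matrices. Let $M_k$ be the space of complex $k\times k$ matrices, and let $M_k\otimes M_k$ act on $\C^k\otimes\C^k$. We write $\Im(\rho)$ for the range of $\rho$, $v^*$ for the conjugate transpose of $v$, and $\langle v,w\rangle=v^*w$. A \emph{state} is a nonzero positive semidefinite Hermitian matrix. We do not normalize its trace.

\begin{definition} A state $\rho\in M_k\otimes M_k$ is separable if $\rho=\sum_iz_iz_i^*$, where each $z_i$ has tensor rank 1. Otherwise it is entangled. The marginal matrices of $\rho=\sum_iA_i\otimes B_i$ are $\rho^A=\sum_i tr(B_i)A_i$ and $\rho^B=\sum_i tr(A_i)B_i$.
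\end{definition}

\begin{definition}\label{statetype} For a state $\rho\in M_k\otimes M_k$, put
\[
\sigma=\rho+F\rho F,\qquad \xi=\tfrac12(Id+F)\rho(Id+F),\qquad \eta=\tfrac12(Id-F)\rho(Id-F).
\]
The type of $\rho$ is $(r,s,a)=(\rank(\sigma^A),\rank(\xi),\rank(\eta))$.
\end{definition}

\begin{remark}\label{dictionary} We have $\sigma=\xi+\eta$, $\xi F=\xi$, $\eta F=-\eta$ and $\sigma^A=\sigma^B$. The subspace $\Im(\sigma)=\Im(\rho)+F(\Im(\rho))$ is flip invariant, with symmetric part $\Im(\xi)$ and skew-symmetric part $\Im(\eta)$. The smallest subspace $H$ with $\Im(\sigma)\subset H\otimes H$ is $\Im(\sigma^A)$. Thus the type of $\rho$ is the type of $\Im(\sigma)$.
\end{remark}

\begin{theorem}\label{separable} If the range of a state is generated by tensors with tensor rank 1, in particular if the state is separable, then its type is admissible. Conversely, every admissible triple with $r\leq k$ is the type of a separable state in $M_k\otimes M_k$.
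\end{theorem}
\begin{proof}
For the first assertion, apply theorem \ref{main} to $\Im(\sigma)$. For the second, let $z_1,\ldots,z_n$ be tensors with tensor rank 1 that generate the subspace of theorem \ref{examples}, regarded inside $\C^k\otimes\C^k$. This subspace is the range of $\rho=\sum_iz_iz_i^*$ and of $\rho+F\rho F$.
\end{proof}

\section{No Gap for PPT Entanglement}

In this section we prove that the type of a PPT state is admissible (theorem \ref{PPT}). The proof needs the positivity of the partial transpose only on tensors with tensor rank at most 2.

\begin{definition} The partial transpose of $\rho=\sum_iA_i\otimes B_i$ is $\rho^{t_2}=\sum_iA_i\otimes B_i^t$. A state $\rho$ is PPT if $\rho^{t_2}$ is positive semidefinite. It is 1-undistillable if $\langle v,\rho^{t_2}v\rangle\geq0$ for every $v$ with tensor rank at most 2, and 1-distillable otherwise $($see \cite{divincenzo}$)$.
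\end{definition}

Separable states are PPT, and PPT states are 1-undistillable. Since $(F\rho F)^{t_2}=F\,\overline{\rho^{t_2}}\,F$, each of the last two properties passes from $\rho$ to $\rho+F\rho F$. The following observation is well known. It is used, for instance, in \cite{chen}.

\begin{lemma}\label{kernel} Let $\rho$ be a 1-undistillable state and let $\rho(x\otimes y)=0$. Then $\langle x\otimes w,\rho(z\otimes y)\rangle=0$ for all $z,w\in\C^k$.
\end{lemma}
\begin{proof}
The identity $\langle x\otimes\overline y,\rho^{t_2}(z\otimes\overline w)\rangle=\langle x\otimes w,\rho(z\otimes y)\rangle$ holds for any four vectors. For $v=x\otimes\overline y+\lambda\,z\otimes\overline w$, it gives
\[
0\leq\langle v,\rho^{t_2}v\rangle=2\operatorname{Re}\big(\lambda\langle x\otimes w,\rho(z\otimes y)\rangle\big)+|\lambda|^2\langle z\otimes w,\rho(z\otimes w)\rangle .
\]
This holds for every $\lambda\in\C$, so the term of first order vanishes.
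\end{proof}

For the next three lemmas, fix a 1-undistillable state $\rho$ of type $(r,s,a)$. Let $\sigma,\xi,\eta$ be as in definition \ref{statetype}, and let $H=\Im(\sigma^A)$. For $x,y\in H$, put
\[
q(x,y)=\xi^{1/2}(x\otimes y),\qquad \omega(x,y)=\eta^{1/2}(x\otimes y).
\]
By remark \ref{dictionary}, $q$ is symmetric, $\omega$ is skew-symmetric, $\dim q(H,H)=s$ and $\dim\omega(H,H)=a$. Moreover,
\begin{equation}\label{gram}
\langle x\otimes w,\sigma(z\otimes y)\rangle=\langle q(x,w),q(z,y)\rangle+\langle\omega(x,w),\omega(z,y)\rangle .
\end{equation}

Write $x\sim y$ if $\sigma(x\otimes y)=0$, that is, if $q(x,y)=0$ and $\omega(x,y)=0$. This relation is symmetric, and it is a linear condition on each variable. In particular, $x\sim x$ if and only if $q(x,x)=0$. For a subspace $X$, we write $X\sim y$ if $x\sim y$ for all $x\in X$. If $y\in H$ and $H\sim y$, then $\langle y,\sigma^By\rangle=0$, so $y=0$. Call a subspace $L\subset H$ \emph{isotropic} if $x\sim y$ for all $x,y\in L$.

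\begin{lemma}\label{orthogonality} Let $x,y,z\in H$.
\begin{enumerate}
\item If $x\sim x$, then $x\sim y\iff q(x,y)=0\iff\omega(x,y)=0$.
\item If $L$ is isotropic, then $\dim\omega(L,H)\leq s$.
\item If $x\sim y$ and $x\sim z$, then $q(y,z)$ is orthogonal to $q(x,w)$ for every $w\in H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{kernel} applied to $\sigma$, together with \eqref{gram}, shows that
\begin{equation}\label{isometry}
x\sim y\quad\Longrightarrow\quad\langle q(x,w),q(y,z)\rangle=\langle\omega(x,w),\omega(y,z)\rangle\quad\text{for all }z,w\in H.
\end{equation}
If $x\sim x$, we get $\|q(x,w)\|=\|\omega(x,w)\|$ for all $w$, which proves (1). If $L$ is isotropic, the families $q(x,w)$ and $\omega(x,w)$, with $x\in L$ and $w\in H$, have the same inner products. So their spans have the same dimension, which proves (2). In (3), equation \eqref{isometry} also holds with $y$ and $z$ interchanged. This keeps the left side and changes the sign of the right side, so both sides vanish.
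\end{proof}

We shall use three standard facts about algebraic subsets of $\C^N$ (see \cite{mumford}).
\begin{itemize}
\item[(F1)] An algebraic set has finitely many irreducible components. Each component $C$ has a smooth point, so there is a holomorphic map from a ball into $C$ whose image is Zariski dense in $C$.
\item[(F2)] Every irreducible component of the set of common zeros of $s$ polynomials has dimension at least $N-s$.
\item[(F3)] A nonconstant polynomial function on an irreducible algebraic set omits only finitely many values. In particular, it is unbounded.
\end{itemize}

Item (2) below is a form of the full-rank property of Chen and Djokovi\'c \cite{chen}.

\begin{lemma}\label{linear} The set $K=\{(x,y)\in H\times H|\ x\sim y\}$ is a finite union of sets $X_i\times Y_i$, where $X_i,Y_i$ are subspaces of $H$. Consequently:
\begin{enumerate}
\item The set $Z=\{x\in H|\ q(x,x)=0\}$ is a finite union of isotropic subspaces.
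\item Every subspace $X\subset H$ contains a vector $x$ such that $x\sim y$ implies $X\sim y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be an irreducible component of the algebraic set $K$. By (F1), there is a holomorphic map $u\mapsto(x(u),y(u))$ from a ball centered at the origin into $C$, with Zariski dense image. Let $X$ be the span of the vectors $x(u)$ and let $Y$ be the span of the vectors $y(u)$. Then $C\subset X\times Y$.

Fix $z,w\in H$. The function
\[
\varphi(u,v)=\langle x(\overline u)\otimes w,\sigma(z\otimes y(v))\rangle
\]
is holomorphic in $(u,v)$. By lemma \ref{kernel}, it vanishes whenever $u=\overline v$. A holomorphic function that vanishes on this maximal totally real subspace is identically zero. Hence $\langle x\otimes w,\sigma(z\otimes y)\rangle=0$ for all $x\in X$, $y\in Y$ and $z,w\in H$. Taking $z=x$ and $w=y$, we get $x\sim y$. Thus $C\subset X\times Y\subset K$, which proves the first assertion.

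For (1), we have $Z=\{x|\ (x,x)\in K\}=\bigcup_i(X_i\cap Y_i)$, and each $X_i\cap Y_i$ is isotropic. For (2), choose $x\in X$ outside all the $X_i$ that do not contain $X$. If $x\sim y$, then $(x,y)\in X_i\times Y_i$ for some $i$. For this $i$ we have $X\subset X_i$, so $X\sim y$.
\end{proof}

The next lemma is the main step. It obtains new isotropic vectors from the behavior at infinity of a fiber of the map $v\mapsto q(v,v)$.

\begin{lemma}\label{opposite} Suppose that $d=r-s\geq1$. For every isotropic subspace $L$ there is an isotropic subspace $L'$ with $\dim(L')=d$ and $L\cap L'=\{0\}$.
\end{lemma}
\begin{proof}
Write $H=L\oplus M$, and let $\pi:H\to M$ be the projection along $L$. Write $Z=\bigcup_iZ_i$ as in lemma \ref{linear}(1). If $\dim\pi(Z_i)\geq d$ for some $i$, we can take $L'$ inside $Z_i$. Assume, for a contradiction, that $\dim\pi(Z_i)\leq d-1$ for all $i$. A generic subspace $M_0\subset M$ of codimension $\min\{d-1,\dim(M)\}$ then satisfies
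\begin{equation}\label{avoid}
M_0\cap\pi(Z)=\{0\},\qquad\dim(L+M_0)\geq r-d+1=s+1 .
\end{equation}

\medskip\noindent\textit{Step 1: an unbounded fiber.} By lemma \ref{linear}(2) with $X=H$, there is $z\in H$ such that $z\sim x$ only for $x=0$. By lemma \ref{orthogonality}(1), $q(x,z)\neq0$ for every nonzero $x\in L$. The set
\[
\{v\in z+L+M_0|\ q(v,v)=q(z,z)\}
\]
is defined by $s$ equations in an affine space of dimension at least $s+1$. By (F2), it has an irreducible component $C$ of positive dimension through $z$. The map $\pi$ is not constant on $C$. Indeed, $q(z+x,z+x)=q(z,z)+2q(x,z)$ for $x\in L$, so $C\cap(z+L)=\{z\}$.

By (F3), there are $v_n\in C$ with $t_n=\|\pi(v_n)\|\to\infty$. Write $v_n/t_n=x_n+y_n$, with $x_n\in L$ and $y_n\in M$. Then $\|y_n\|=1$ and $y_n\in\pi(z)/t_n+M_0$. Passing to a subsequence, we may assume that $y_n$ converges to a unit vector $y\in M_0$. Furthermore,
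\begin{equation}\label{limit}
2q(x_n,y_n)+q(y_n,y_n)=q(z,z)/t_n^2\longrightarrow0 .
\end{equation}

\medskip\noindent\textit{Step 2: passing to the limit.} The vectors $x_n$ may be unbounded, so we first remove a part of them. Let $X=\{x\in L|\ x\sim y\}$ and write $L=X\oplus N$. By lemma \ref{orthogonality}(1), the map $x\mapsto q(x,y)$ is injective on $N$. Let $x_n'$ be the component of $x_n$ in $N$, and let $P$ be the orthogonal projection onto $q(X,H)^\perp$. Applying $P$ to \eqref{limit}, we obtain
\begin{equation}\label{limit2}
2Pq(x_n',y_n)+Pq(y_n,y_n)\longrightarrow0 .
\end{equation}

We have $X\sim v$ for every $v\in L+\C y$. So lemma \ref{orthogonality}(3) gives $Pq(y,y)=q(y,y)$, and $Pq(x,y)=q(x,y)$ for all $x\in N$. Therefore the linear maps $x\mapsto Pq(x,y_n)$ on $N$ converge to an injective map. Thus there is $c>0$ such that $\|Pq(x,y_n)\|\geq c\|x\|$ for all $x\in N$ and all large $n$. By \eqref{limit2}, the sequence $x_n'$ is bounded. If $x'\in N$ is one of its limit points, then
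\[
q(x'+y,x'+y)=2q(x',y)+q(y,y)=0 .
\]
Hence $y=\pi(x'+y)$ is a nonzero element of $M_0\cap\pi(Z)$, contrary to \eqref{avoid}.
\end{proof}

\begin{theorem}\label{PPT} The type of every 1-undistillable state is admissible. Consequently, the types of the separable states, of the PPT states and of the 1-undistillable states of $M_k\otimes M_k$ form the same set, namely the set of admissible triples with $r\leq k$.
\end{theorem}
\begin{proof}
If $s\geq r$, condition (ii) of definition \ref{admissible} holds trivially. So let $d=r-s\geq1$. Lemma \ref{opposite}, applied to $\{0\}$, gives an isotropic subspace of dimension $d$. Enlarge it to a maximal isotropic subspace $L$. A second application gives an isotropic subspace $L'$ of dimension $d$ with $L\cap L'=\{0\}$. This is hypothesis (1) of lemma \ref{count}. Hypothesis (2) follows from lemma \ref{orthogonality}(2).

For hypothesis (3), choose $x\in L$ as in lemma \ref{linear}(2), with $X=L$. Let $y\in L'$ and $\omega(x,y)=0$. Then $x\sim y$, by lemma \ref{orthogonality}(1), so $L\sim y$. Since also $y\sim y$, the subspace $L+\C y$ is isotropic. By maximality $y\in L$, so $y=0$. Thus $y\mapsto\omega(x,y)$ is injective on $L'$, and $\dim\omega(L,L')\geq d$.

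By lemma \ref{count}, the type is admissible. The second assertion now follows from theorem \ref{separable}.
\end{proof}

Together with corollary \ref{consequences}, this answers the question left open in \cite{gap}.

\begin{corollary} Let $\rho\in M_k\otimes M_k$ be a PPT state and let $r$ be the marginal rank of $\rho+F\rho F$. Then
\[
\rank\,(Id+F)\rho(Id+F)\geq\max\left\{\frac2r\rank\,(Id-F)\rho(Id-F),\ \frac r2\right\}.
\]
Every state that violates this inequality is 1-distillable.
\end{corollary}

\begin{example} Let $B\in M_k\otimes M_k$ be any state of rank $b$. Let $C$ be a state of rank greater than $\binom{b+1}{2}$ whose range consists of skew-symmetric tensors. For every $\epsilon>0$, the state $B+\epsilon C$ has $s\leq b$ and $a>\binom{b+1}2$. So it is 1-distillable, however large $k$ is and however small $\epsilon$ is.
\end{example}

\begin{remark} Theorem \ref{PPT} applies to states that are out of reach of theorem \ref{separable}. Take a PPT state of rank 4 in $M_3\otimes M_3$ whose range contains no tensor with tensor rank 1 \cite{bennett}, and place it on $\spn\{e_1,e_2,e_3\}\otimes\spn\{e_4,e_5,e_6\}$. The resulting state $\rho\in M_6\otimes M_6$ has type $(6,4,4)$, and $\Im(\rho+F\rho F)$ contains no tensor with tensor rank 1.
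\end{remark}

\section{PPT Entanglement on the Boundary}

Although the gap is empty, there are entangled PPT states at its edge. We begin with one that satisfies $2a=rs$. It is obtained by leaving a simplicial face of the separable states, a method used by Ha and Kye \cite{hakye}.

\begin{lemma}\label{triangle} Let $T$ be the complete graph on three vertices, and let $V(T)$ be as in the proof of theorem \ref{examples}. There is an entangled PPT state $\rho_0\in M_3\otimes M_3$ with $\Im(\rho_0)=V(T)$. Its type is $(3,2,3)$.
\end{lemma}
\begin{proof}
Let $z_1,\ldots,z_6$ be the real tensors $p_{12},p_{23},p_{31},Fp_{12},Fp_{23},Fp_{31}$. They generate $V(T)$, which has dimension 5, and their sum is zero. So $z_1,\ldots,z_5$ is a basis of $V(T)$. Put
\[
\rho_0=\sum_{i=1}^5z_iz_i^*-\frac16z_6z_6^* .
\]
By the Cauchy--Schwarz inequality, $z_6z_6^*\leq5\sum_{i=1}^5z_iz_i^*$. Hence $\rho_0$ is a state with range $V(T)$. Each $z_i$ is a product of real vectors, so $\rho_0^{t_2}=\rho_0$ and $\rho_0$ is PPT.

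Let $0\neq u\otimes v\in V(T)$. Viewed as a matrix, $u\otimes v+v\otimes u$ is nonzero, diagonal, traceless and of rank at most 2. So it is a multiple of some $e_i\otimes e_i-e_j\otimes e_j$. By unique factorization of the associated quadratic form, $u\otimes v$ is a multiple of one of $z_1,\ldots,z_6$.

If $\rho_0$ were separable, we would therefore have $\rho_0=\sum_{i=1}^6c_iz_iz_i^*$ with all $c_i\geq0$. Substitute $z_6=-(z_1+\cdots+z_5)$ and compare the coefficients of $z_1z_2^*$. This gives $c_6=-\frac16$, a contradiction.
\end{proof}

Besides the separability of PPT states in $M_2\otimes M_2$ \cite{horodecki}, we need a theorem of Horodecki, Lewenstein, Vidal and Cirac \cite{lowrank}: if a PPT state and both of its marginal matrices have rank $r$, then the state has the form $\sum_{i=1}^r(u_i\otimes v_i)(u_i\otimes v_i)^*$.

\begin{theorem}\label{boundary} Let $r,s$ be positive integers with $\frac r2\leq s\leq\binom{r+1}2$.
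\begin{itemize}
\item[a)] If $r\leq2$ or $r=2s$, then every PPT state of type $(r,s,a)$ is separable, for any $a$.
\item[b)] Otherwise, let $a$ be the largest integer for which $(r,s,a)$ is admissible. Then $M_r\otimes M_r$ contains an entangled PPT state of type $(r,s,a)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\rho$ be as in a), and let $\sigma=\rho+F\rho F$. If $r\leq2$, then $\Im(\rho)\subset H\otimes H$ with $\dim(H)\leq2$, so $\rho$ is separable by \cite{horodecki}.

If $r=2s$, then $a=s$, by theorem \ref{PPT} and corollary \ref{consequences}. So the PPT state $\sigma$ has rank $s+a=r$, and $\sigma=\sum_{i=1}^r(u_i\otimes v_i)(u_i\otimes v_i)^*$. Its marginal matrices have rank $r$, so the $u_i$ are linearly independent, and so are the $v_i$. Since $\Im(\rho)\subset\Im(\sigma)$, we can write
\[
\rho=\sum_{i,j=1}^rc_{ij}(u_i\otimes v_i)(u_j\otimes v_j)^* .
\]
Choose $x_i,y_i$ with $\langle u_j,x_i\rangle=\langle v_j,y_i\rangle=\delta_{ij}$. Then $c_{ij}=\langle x_i\otimes y_i,\rho(x_j\otimes y_j)\rangle$, and in particular $c_{ii}\geq0$. For $i\neq j$ we have $\rho(x_i\otimes y_j)=0$, so $c_{ij}=0$ by lemma \ref{kernel}. Hence $\rho$ is separable.

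In case b) we have $r\geq3$ and $2s-r\geq1$. Let $V$ be the subspace of type $(r,s,a)$ constructed in theorem \ref{examples}. Since $a$ is maximal, its graph contains the complete graph on the first $2s-r+2$ vertices if $s<r$, and on all $r$ vertices if $s\geq r$. In both cases $V(T)\subset V$. Let $\tau$ be a separable state with range $V$, and regard $\rho_0$ as an element of $M_r\otimes M_r$. For every $\epsilon>0$, the state $\rho_0+\epsilon\tau$ is PPT and has range $V$, so its type is $(r,s,a)$. The separable states, together with $0$, form a closed cone that does not contain $\rho_0$. Therefore $\rho_0+\epsilon\tau$ is entangled for small $\epsilon$.
\end{proof}

A PPT state with $s=1$ has $r\leq2$, by theorem \ref{PPT}. So item a) contains \cite[Theorem 3.5]{gap}, and lemma \ref{triangle} shows that this result does not extend to $s=2$.

\begin{thebibliography}{99}

\bibitem{bennett} C. H. Bennett, D. P. DiVincenzo, T. Mor, P. W. Shor, J. A. Smolin and B. M. Terhal, \emph{Unextendible product bases and bound entanglement}, Phys. Rev. Lett. 82 (1999), 5385--5388.

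\bibitem{brock} B. W. Brock and J. M. Steinke, \emph{Local restrictions on nonpositively curved $n$-manifolds in $\mathbb R^{n+p}$}, Pacific J. Math. 196 (2000), no. 2.

\bibitem{gap} D. Cariello, \emph{A gap for PPT entanglement}, Linear Algebra Appl. 529 (2017), 89--114; arXiv:1609.07079.

\bibitem{schmidt} D. Cariello, \emph{Inequalities for the Schmidt number of bipartite states}, Lett. Math. Phys. 110 (2020); arXiv:1902.11069.

\bibitem{chen} L. Chen and D. \v Z. Djokovi\'c, \emph{Distillability and PPT entanglement of low-rank quantum states}, J. Phys. A 44 (2011), 285303; arXiv:1101.5134.

\bibitem{divincenzo} D. P. DiVincenzo, P. W. Shor, J. A. Smolin, B. M. Terhal and A. V. Thapliyal, \emph{Evidence for bound entangled states with negative partial transpose}, Phys. Rev. A 61 (2000), 062312.

\bibitem{florit} L. A. Florit, \emph{On submanifolds with nonpositive extrinsic curvature}, Math. Ann. 298 (1994), 187--192.

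\bibitem{hakye} K.-C. Ha and S.-H. Kye, \emph{Separable states with unique decompositions}, Comm. Math. Phys. 328 (2014), 131--153; arXiv:1210.1088.

\bibitem{horodecki} M. Horodecki, P. Horodecki and R. Horodecki, \emph{Separability of mixed states: necessary and sufficient conditions}, Phys. Lett. A 223 (1996), 1--8.

\bibitem{pawel} P. Horodecki, \emph{Separability criterion and inseparable mixed states with positive partial transposition}, Phys. Lett. A 232 (1997), 333--339.

\bibitem{lowrank} P. Horodecki, M. Lewenstein, G. Vidal and I. Cirac, \emph{Operational criterion and constructive checks for the separability of low-rank density matrices}, Phys. Rev. A 62 (2000), 032310.

\bibitem{smolin} P. Horodecki, J. A. Smolin, B. M. Terhal and A. V. Thapliyal, \emph{Rank two bipartite bound entangled states do not exist}, Theoret. Comput. Sci. 292 (2003), 589--596.

\bibitem{mumford} D. Mumford, \emph{Algebraic Geometry I: Complex Projective Varieties}, Springer, 1976.

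\bibitem{peres} A. Peres, \emph{Separability criterion for density matrices}, Phys. Rev. Lett. 77 (1996), 1413--1415.

\end{thebibliography}

\end{document}
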